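# Non-local Quark–Gluon Interaction at Large N: *Unique Vacuum, Chiral Symmetry Breaking & Complex Quark Poles*

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We analyse the quark gap equation of the Nambu–Jona-Lasinio (NJL) model that Chatterjee, Frasca, Ghoshal and Groote obtained from infinite-derivative gauge theory. At leading order in $1/N_c$ we keep the full momentum dependence of both dressing functions, with no separable or constant-mass approximation. We prove that there is exactly one stable solution, up to chiral symmetry, for every coupling and current mass. For a Gaussian form factor, chiral symmetry is broken if and only if an explicit linear operator has norm above one, which requires a 't Hooft coupling $\lambda>2\pi^2$. Above a finite coupling, we prove that the singularities of the quark propagator nearest to the Euclidean axis are complex conjugate poles, and we find their asymptotic position. The Schwinger function then changes sign infinitely often. The pole criterion for confinement, so far supported by approximate or numerical solutions, thus becomes a theorem for this model. Just above the chiral transition the leading pole is real, so the two thresholds differ.*

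## I. Introduction

String field theory suggests that interactions are smeared over a length $1/M$ by entire functions of the d'Alembertian [1]. Gauge theories with such form factors have been studied as ultraviolet completions of local ones [2,3]. Chatterjee, Frasca, Ghoshal and Groote [4] asked what happens to quarks in these theories. They reduced infinite-derivative $SU(N)$ to a non-local NJL model and solved its gap equation numerically, using a separable mean field, a constant quark mass $M_q$ and a sharp cut-off. Following Ref. [5], they argued for confinement when $M_q$ exceeds $0.39$ times the glueball mass $M_G$, since two poles of an approximate quark propagator then become complex.

Such poles can be found explicitly in separable models [6,7]. A kernel of zero width gives the algebraic, pole-free solution of Munczek and Nemirovsky [8]. For the full integral equation, complex singularities have been seen numerically since the work of Atkinson and Blatt [9,10], and a recent study follows two real poles until they merge and leave the real axis [11]. We know of no proof that the leading poles become complex.

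Rigorous work has concentrated on existence. It began with Maskawa and Nakajima [12], whose equation was revisited in Ref. [13]. Recently A. Roberts [14] treated Landau-gauge kernels with a perturbative tail. He gave a spectral criterion at fixed wave function renormalisation, and proved existence for the coupled system under additional inequalities on the kernel. Uniqueness is not addressed there. In free probability, Helton, Rashidi Far and Speicher [15] proved uniqueness for a class of equations of the same type. Their positivity hypothesis corresponds to a non-zero current mass and excludes the chiral limit.

Our aim is to settle both questions, uniqueness and the nature of the leading poles, for the model of Ref. [4].

*Outline:* Sec. II sets up the gap equation and Sec. III proves existence and uniqueness. Sec. IV gives the criterion for chiral symmetry breaking. The poles are treated in Sec. V, which contains the main result, Theorem 3. We conclude in Sec. VI. Appendices A and B contain the strong coupling analysis.

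## II. Infinite-derivative SU(N) and the gap equation

In Feynman gauge, the elimination of the gluon field in Ref. [4] leaves a colour current–current interaction with the Euclidean kernel

$$D(k^2)=\frac{e^{3f(k^2)/2}}{k^2+M_G^2\,e^{f(k^2)/2}} .\tag{1}$$

We take this interaction, with $M_G>0$, as the definition of the model. For $f(k^2)=-k^2/M^2$, which we call the *damped kernel*, no cut-off is needed. The choice $f(\Box)=\Box/M^2$ written in Ref. [4] gives the opposite sign and requires one. In that case we multiply Eq. (1) by the smooth cut-off $e^{-k^4/\Lambda^4}$.

In both cases the denominator has no zero in a thin complex tube. This follows by continuity for bounded $\mathrm{Re}\,k$, while for large $\mathrm{Re}\,k$ one of its two terms dominates. Both kernels therefore have the following property.

**(H)** $D>0$ for real $k$. For some $\kappa>0$, $D(k^2)$ is holomorphic in $|\mathrm{Im}\,k|<2\kappa$ and obeys $|D|\le Ce^{-c|\mathrm{Re}\,k|^2}$ there.

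Theorems 1 and 3 use only (H).

For $N_c\to\infty$ at fixed $\lambda=N_cg_s^2$, the self-energy diagrams that survive in a current–current theory are the rainbows [16]. With a current mass $m\ge0$, the gap equation is

$$S^{-1}(p)=i\gamma\cdot p+m+\frac\lambda2\int\frac{d^4q}{(2\pi)^4}\,D\big((p-q)^2\big)\,\gamma_\mu S(q)\gamma_\mu .\tag{2}$$

Write $S^{-1}=i\gamma\cdot p\,A(p^2)+B(p^2)$ and introduce the five-vectors

$$\Phi=(pA,\,B),\qquad s=(s_V,s_5)=\frac{\Phi}{\Phi\cdot\Phi}.$$

The identities $\gamma_\mu\gamma_\nu\gamma_\mu=-2\gamma_\nu$ and $\gamma_\mu\gamma_\mu=4$ turn Eq. (2) into a convolution equation,

$$\Phi=(p,m)+J\,K*s,\qquad K(k)=\frac{2\lambda D(k^2)}{(2\pi)^4},\qquad J=\mathrm{diag}\left(\tfrac12,\tfrac12,\tfrac12,\tfrac12,1\right).\tag{3}$$

A *solution* is a real, continuous $\Phi$ of this form, non-zero almost everywhere, for which the convolution converges absolutely and Eq. (3) holds. The non-locality provides a finite scale $\Omega$,

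$$\Omega^2=\frac14\int K\,d^4k=\frac{\lambda}{32\pi^2}\int_0^\infty y\,D(y)\,dy .\tag{4}$$

For the damped kernel with $M\gg M_G$, $\Omega^2\simeq\lambda M^2/(48\pi^2)$.

For a function $r\ge0$, let $F_r$ be the operator on $L^2(\mathbb R^4)$ with kernel $r(p)K(p-q)r(q)$. We call a solution *stable* if $\|F_{|s|}\|\le1$. Since $S\gamma_5S=|s|^2\gamma_5$, this operator is the symmetrised pseudoscalar ladder kernel at zero total momentum. An eigenvalue above one is the usual signal of a tachyonic pion. A similar operator is central to the theory of quadratic vector equations [17].

## III. Solution of the Dyson–Schwinger equation

We need three observations.

*Positivity.* If $B\ge0$ and $B\not\equiv0$, then $B>0$ everywhere because $K>0$. The last component of Eq. (3) reads

$$F_{|s|}(|s|B)=|s|(B-m)\le|s|B .$$

By the Schur test, such a solution is stable.

*Compactness.* For a stable solution, use the test function $\min(|s|,N)$ on any ball $\mathcal B$ of radius $a$, and let $N\to\infty$. This gives

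$$\int_{\mathcal B}|s|^2\le\Big(\min_{|k|\le2a}K(k)\Big)^{-1}.\tag{5}$$

Hence $K*s$ is real analytic, and it is bounded together with its gradient by constants that depend only on $K$. It follows that $s$ and $K*s$ are $O(1/|p|)$ at infinity.

A sequence of stable solutions with convergent $(\lambda,m)$ therefore has a uniformly convergent subsequence. By Fatou's lemma the limit is non-zero almost everywhere and stable. By Eq. (5) the functions $s$ converge locally in $L^1$, so the limit is again a solution.

*Inversion.* For any two non-zero five-vectors,

$$|s_1-s_2|=|s_1||s_2|\,|\Phi_1-\Phi_2| .\tag{6}$$

**Theorem 1.** *For every $\lambda>0$ and $m\ge0$ there is exactly one stable solution with $B\ge0$. It depends continuously on $(\lambda,m)$. The only other stable solution is its chiral image $B\to-B$ at $m=0$. In particular, at most one solution has $B>0$.*

*Proof.* Let $m>0$. Consider the continuous $\Phi=(pA,B)$ for which $B\ge m$ and $\Phi-(p,m)$ vanishes at infinity and is bounded by $m^{-1}\int K$. The right hand side of Eq. (3) maps this closed convex set into itself, continuously by Eq. (6). The image is uniformly Lipschitz and decays uniformly, so Schauder's theorem gives a solution. It is stable by positivity. Compactness then gives a stable solution with $B\ge0$ at $m=0$.

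Now let $\Phi_1,\Phi_2$ be stable solutions, and put

$$r=\sqrt{|s_1||s_2|},\qquad X=r\,|\Phi_1-\Phi_2| .$$

For $h\ge0$, the Cauchy–Schwarz inequality gives $\langle h,F_rh\rangle^2\le\langle h,F_{|s_1|}h\rangle\langle h,F_{|s_2|}h\rangle$. Thus $\|F_r\|\le1$. Subtracting the two equations and using Eq. (6), we find

$$X\le r\,K*|J(s_1-s_2)|\le r\,K*|s_1-s_2|=F_rX .\tag{7}$$

Since $J$ halves the vector part, the second inequality is strict everywhere unless $s_{1V}=s_{2V}$ almost everywhere.

The difference $\Phi_1-\Phi_2$ is bounded. Eqs. (3) and (6) improve this to $O(p^{-2})$, so $X=O(|p|^{-3})$ and $X\in L^2$. If $s_{1V}\neq s_{2V}$, we obtain the contradiction

$$\|X\|^2<\langle X,F_rX\rangle\le\|X\|^2 .$$

Hence $s_{1V}=s_{2V}$, and Eq. (3) gives $A_1=A_2$. This function is analytic and tends to one, so it is non-zero almost everywhere. From $s_V=pA/|\Phi|^2$ we get $B_1^2=B_2^2$, and by analyticity $B_1=\pm B_2$. For $m>0$ the sign is fixed by $B\to m$ at infinity. Continuity follows from compactness and uniqueness. ∎

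From now on, $S$ denotes this solution.

## IV. Mass gap of the quark

In the chiral limit, a linear problem decides whether a mass is generated, as it does for the BCS gap [18].

**Theorem 2.** *Take the damped kernel and $m=0$. There is exactly one solution with $B\equiv0$ and $A\ge1$. Call it $A_0$, and let*

$$R(\lambda)=\big\|F_{1/(|p|A_0)}\big\| .$$

*The stable solution has $B>0$ if and only if $R(\lambda)>1$. For all $M$ and $M_G$ one has $R(\lambda)\le\lambda/(2\pi^2)$.*

*Proof.* The kernel is decreasing, so $K(p-q)\ge K(p+q)$ for $p\cdot q\ge0$. Therefore

$$\mathcal L[h](p)=\frac1{2p^2}\int K(p-q)\,\frac{p\cdot q}{q^2}\,h(q^2)\,d^4q$$

is non-negative for $h\ge0$. The condition $A\ge1$ can thus be added to the convex set of Sec. III, and the stable solution satisfies it.

For $B\equiv0$ the gap equation is $A=1+\mathcal L[1/A]$. The constant $A_+=1+\sup\mathcal L[1]$ is finite, because $K*(q/q^2)$ is odd and Lipschitz. The map $A\mapsto A'=1+\mathcal L[1/A]$ sends all $A\ge1$ into $1\le A'\le A_+$. If $1/t\le A_1/A_2\le t$, then $A_1'-1\le t(A_2'-1)$, so that

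$$A_1'/A_2'\le1+(t-1)(1-1/A_+),$$

and likewise with the indices exchanged. The iteration therefore converges geometrically to a unique $A_0$.

If $R\le1$, this solution is stable, and Theorem 1 excludes $B>0$. If $R>1$, it is unstable, so the stable solution has $B>0$.

Finally, use $A_0\ge1$, $D\le1/k^2$ and the angular average $\langle(p-q)^{-2}\rangle=1/\max(p^2,q^2)$. The operator applied to $1/q^2$ is at most

$$\frac1{|p|}\,\frac{\lambda}{4\pi^2}\int_0^\infty\frac{d|q|}{\max(p^2,q^2)}=\frac{\lambda}{2\pi^2}\,\frac1{p^2}.$$

The Schur test gives the bound. ∎

The value $2\pi^2$ is the familiar ladder threshold $C_F\alpha_s=\pi/4$ of Feynman gauge (cf. Ref. [12]). The couplings $2N_c^2/\beta$ used in Ref. [4] are all below $3.3$. At those values the damped kernel does not break chiral symmetry, whatever the non-local scale.

## V. Poles of the quark propagator

At vanishing three-momentum and Euclidean energy $z$, the eigenvalues of $S^{-1}$ are $G(\pm z)$, where

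$$G(z)=B(z^2)+izA(z^2),\qquad g=1/G,\qquad G(-\bar z)=\overline{G(z)} .$$

A zero of $G$ is a pole of $S$ at $p^2=z^2$. A mass shell corresponds to imaginary $z$. Let $\mathcal T_y$ be the strip $|\mathrm{Im}\,z|\le y$.

**Lemma 1.** *If $g$ is holomorphic in $\mathcal T_y$ with $|g|\le N$, then $G$ is holomorphic in $\mathcal T_{y+\kappa}$, and $|G-iz-m|\le c\,\Omega^2N$ there. The constant $c$ depends only on $D$.*

*Proof.* Let $q$ be a complex four-vector with $|\mathrm{Im}\,q|\le y$, and let $z^2=q^2$. Then $z\in\mathcal T_y$, $|q|^2\le|z|^2+2y^2$, and

$$s_5(q)=\frac{g(z)+g(-z)}2,\qquad s_V(q)=q\,\frac{g(-z)-g(z)}{2iz}.\tag{8}$$

By the maximum principle on the disc $|z|\le y$, the last fraction is bounded by $N/\max(|z|,y)$. Hence $|s(q)|\le2N$. In $K*s$ we may now assign an imaginary part up to $y$ to the argument of $s$, and up to $\kappa$ to the argument of $K$. The bound follows from (H). ∎

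For $B>0$, $G$ has no real zero. By Lemma 1, $g$ is holomorphic and bounded in some strip. Let $\mu>0$ be the supremum of the half-widths of such strips. If $\mu$ is finite, $G$ is holomorphic beyond $\mathcal T_\mu$ and has a finite, non-zero number of zeros on its boundary. We call these the *leading poles*. They govern the large-time behaviour of the Schwinger function

$$\Delta(t)=\int\frac{dz}{2\pi}\,e^{izt}g(z).$$

The criterion of Refs. [4,5] concerns exactly these poles. In Minkowski notation their pole equation is $p^2(p^2-M_G^2)^2=M_q^2M_G^4$. For $M_q/M_G>2/(3\sqrt3)\approx0.385$, the two roots nearest to the Euclidean axis are complex, while the third stays real. For the full equation we have the following result.

**Theorem 3.** *Fix a kernel obeying (H) and a mass $m\ge0$. There is a finite $\lambda_*$ such that for all $\lambda>\lambda_*$:*

1. *$B>0$, so that chiral symmetry is spontaneously broken if $m=0$.*
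2. *Leading poles exist, and none of them has real $p^2$.*
3. *$\Delta(t)$ changes sign infinitely often.*

*As $\lambda\to\infty$, every leading pole satisfies $p^2/\Omega^2\to1$. At fixed $|p|/\Omega\in(0,1)$, one has $A\to2$ and $B/A\simeq\sqrt{\Omega^2-p^2}$.*

*Proof.* Statement 1 and the limits of $A$ and $B$ follow from Lemma 2 in Appendix A. In Appendix B we show that $\mu$ is finite and that the leading poles obey $z/\Omega\to\pm1$. For large $\lambda$ they therefore have $\mathrm{Re}\,z\ne0$ and $|\mathrm{Im}\,z|=\mu>0$, so $z^2$ is not real.

Now shift the contour of $\Delta(t)$ past the leading poles. In at least one of the limits $t\to\pm\infty$,

$$\Delta(t)=|t|^ne^{-\mu|t|}\big(P(t)+o(1)\big),$$

where $P\not\equiv0$ is a real trigonometric sum with frequencies $\mathrm{Re}\,z\ne0$. Such a sum is almost periodic with zero mean. It exceeds some $c>0$, and falls below $-c$, at arbitrarily large $|t|$. ∎

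A Källén–Lehmann representation would mean $g(z)=\int d\varrho(\omega)/(iz+\omega)$ with $\varrho\ge0$, and hence $t\,\Delta(t)\ge0$. Statement 3 shows that this positivity fails at arbitrarily long distances. The oscillation frequency is asymptotically $\Omega$, the dynamical mass scale.

Chiral symmetry breaking alone does not produce these poles. For the damped kernel and $m=0$, let $\lambda_c$ be the supremum of the couplings with $B\equiv0$. By Theorems 2 and 3, it is finite and at least $2\pi^2$.

**Proposition.** *For $\lambda$ slightly above $\lambda_c$, the leading pole is a simple real mass pole. Hence $2\pi^2\le\lambda_c<\lambda_*$.*

*Proof.* By continuity, $B\equiv0$ at $\lambda_c$. Since $|s|\le1/|q|$, Eq. (3) and (H) show that $G\to izA_0(z^2)$ uniformly in $\mathcal T_\kappa$ as $\lambda\downarrow\lambda_c$. In a thin strip, this limit has only the simple zero $z=0$. By Rouché's theorem, $G$ has exactly one zero in that strip. The symmetry $z\to-\bar z$ places it on the imaginary axis. ∎

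## VI. Discussion and Conclusions

At leading order in $1/N_c$, the non-local NJL model of Ref. [4] has a unique stable quark propagator. For the damped kernel, we have proved that three regimes occur:

- At weak coupling, chiral symmetry is unbroken.
- Just above $\lambda_c$, the quark is massive and has a mass shell.
- At strong coupling, the leading poles are complex and positivity fails at long distances.

The third statement holds for every kernel obeying (H), and it replaces the estimate $M_q/M_G>0.39$. It also shows what a finite width does to the solution of Ref. [8]: complex poles approach the point $p^2=\Omega^2$ at which that solution has a kink.

The results have limits. The proof gives no numerical value for $\lambda_*$, which may depend on $M_G/M$ and $m$. In the limit $\lambda\to\infty$ the dynamical mass exceeds $M$. We have not shown that $R(\lambda)$ is monotonic, so further chiral transitions below $\lambda_c$ are not excluded. Real poles beyond the leading ones are not excluded either.

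Finally, the theorems concern the NJL model with its bare vertex, and are not a proof of confinement in QCD. There is numerical evidence that a dressed quark–gluon vertex can return the poles to the real axis [19,20]. Deciding this analytically is a natural next step.

## Appendix A: Strong coupling limit on the Euclidean axis

In both appendices we measure $p$, $\Phi$ and $m$ in units of $\Omega$, and put $w=M/\Omega$. Then $K(k)=4w^{-4}\rho(k/w)$ with a fixed, positive probability density $\rho$. The limit $\lambda\to\infty$ means $w\to0$ and $m\to0$. With $\kappa$ in units of $M$, Lemma 1 widens a strip by $\kappa w$.

The zero-width solution of Ref. [8] is

$$\Psi_p=\big(2p,\;2\sqrt{1-p^2}\,\big)\quad(|p|\le1),\qquad \Psi_p=\Big(\tfrac p2\big(1+\sqrt{1+8/p^2}\big),\;0\Big)\quad(|p|\ge1).$$

It obeys $|\Psi_p|\ge2$. We write $s_p=\Psi_p/|\Psi_p|^2$.

**Lemma 2.** *If $w_j\to0$ and $p_j\to p$ in $\mathbb R^4$, then $\Phi_j(p_j)\to\Psi_p$.*

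*Proof.* The functions $x\mapsto\Phi_j(p_j+w_jx)$ are stable with respect to the kernel $4\rho$. By the compactness argument of Sec. III, a subsequence converges locally uniformly to a stable solution of

$$\Psi=(p,0)+4J\rho*s,\qquad s=\Psi/|\Psi|^2,\qquad\Psi_5\ge0 .\tag{A1}$$

The constant $\Psi_p$ is also a stable solution. We show that the two agree.

Let $\chi_L(x)=\chi(x/L)$, where $\chi$ is Lipschitz, compactly supported and equal to one on the unit ball. Suppose that $\|F_r\|\le1$, that $X\ge0$ is locally in $L^2$, and that $rX$ has uniformly bounded integrals over unit balls. Symmetrising and using $\langle\chi_LX,(F_r-1)\chi_LX\rangle\le0$, we get

$$\int\chi_L^2\,X(F_rX-X)\le2\iint\rho(x-y)\,(rX)(x)\,(rX)(y)\,\big(\chi_L(x)-\chi_L(y)\big)^2=O(L^2).\tag{A2}$$

*Case $p\ne0$.* A translation of $x$ transverse to $p$ is produced, up to $o(1)$, by a rotation through an angle $O(w_j)$. By covariance, $\Psi$ is invariant under such translations.

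Form $r$ and $X$ from $\Psi$ and $\Psi_p$ as in Sec. III. Then $rX=|s-s_p|$, and Eq. (7) holds. If $s_V\ne s_{pV}$, the function $X(F_rX-X)$ is non-negative, non-zero and invariant in three directions. The left hand side of Eq. (A2) then grows at least like $L^3$, which is impossible. So $s_V=s_{pV}\neq0$. As in Sec. III, the vector parts and the moduli of $\Psi$ and $\Psi_p$ agree, and $\Psi=\Psi_p$.

*Case $p=0$.* Let $\mathcal C$ be the set of all stable solutions of Eq. (A1). It is translation invariant, and compact for locally uniform convergence.

If $\Psi_5$ vanishes at one point, it vanishes identically. Then $|\Psi|\le2\rho*|s|$, that is, $F_{|s|}1\ge2$. Eq. (A2) with $X=1$ and $r=|s|$ would bound $L^4$ by $O(L^2)$. Thus $\Psi_5>0$ for all $\Psi\in\mathcal C$.

Put $d=|\Psi-\Psi_0|$. The continuous functional $d(0)/\sqrt{\Psi_5(0)}$ attains a maximum $\tau$ on $\mathcal C$. By translation invariance, $d\le\tau\sqrt{\Psi_5}$ at every point. For a maximiser, Eq. (6) and $|s_0|=1/2$ give

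$$d(0)\le4\int\rho\,|s-s_0|=2\int\rho\,|s|\,d\le2\tau\int\rho\sqrt{s_5}\le\tau\Big(4\int\rho\,s_5\Big)^{1/2}=\tau\sqrt{\Psi_5(0)} .$$

All these are therefore equalities. The first forces $s_V=0$. If $\tau>0$, the last inequality forces $s_5$ to be constant. Then $\Psi=(0,2)=\Psi_0$, contradicting $\tau>0$. So $\tau=0$. ∎

Eq. (5) bounds $\Phi-(p,m)$ uniformly in $w$. Together with Lemma 2, this gives $|g|\le\frac12+o(1)$ uniformly on the real axis.

## Appendix B: Strong coupling limit in the complex plane

We magnify the solution on the scale $w$, in the spirit of Zalcman's rescaling method [21]. Subsequences are taken without further notice.

Suppose that $z_j\to z_0$, $|z_j|/w_j\to\infty$, and $G_j(\pm(z_j+w_j\zeta))\to G_\pm(\zeta)$. For $q=(\mathbf 0,z)-wk$ with $|z|\gg w$, we have $\sqrt{q^2}=z-wk_4+o(w)$. Inserting Eq. (8) into Eq. (3) and using dominated convergence gives

$$G_\pm=\pm iz_0+\bar\rho*(g_\pm+3g_\mp),\qquad g_\pm=1/G_\pm .\tag{B1}$$

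Here $\bar\rho$ is the marginal of $\rho$ in $k_4$, and the convolution runs parallel to the real axis. Eq. (B1) holds on every line $\mathrm{Im}\,\zeta=b$ for which the $g_j$ are uniformly bounded on the strips of half-width $|\mathrm{Im}\,z_j+w_jb|$. The Fourier transform $\hat\rho$ of $\bar\rho$ is even, and $|\hat\rho(t)|<1$ for $t\ne0$.

### 1. A Liouville theorem

**Lemma 3.** *If $G_\pm$ and $g_\pm$ are entire, are bounded on every horizontal strip, and satisfy Eq. (B1), then they are constant.*

*Proof.* Put $u_\pm=\ln|G_\pm|$, and let $U(y)=1+\max_\pm\sup_{\mathcal T_y}|u_\pm|$. This function is continuous. Shifting the contour in Eq. (B1) gives

$$u_\pm\le U(y)+C\quad\text{on }\mathcal T_{y+\kappa}.\tag{B2}$$

The functions $G_\pm'/G_\pm$ are entire and bounded on strips. Suppose one of them is not constant. By Liouville's theorem and the three-lines theorem, its supremum on $\mathcal T_y$ grows at least exponentially. Its modulus is $|\nabla u_\pm|\le CU(y+1)$. Hence $W(y)=U(y)e^{-\nu y}\to\infty$ for some $\nu>0$.

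We select heights at which $U$ grows regularly, as in Wiman–Valiron theory [22]. Let $y_n\ge0$ minimise $y+Q_nW(y)^{-1/n}$, with $Q_n$ so large that $y_n\ge n$. With $\beta_n=nW(y_n)^{1/n}/Q_n$, minimality gives

$$W(y_n+x)\le W(y_n)\,(1-\beta_nx/n)^{-n}\qquad(-y_n\le x<n/\beta_n).$$

Put $\ell_n=1/(\nu+\beta_n)\le1/\nu$. Then, locally uniformly in $\tau\in\mathbb R$,

$$U(y_n+\ell_n\tau)\le\big(e^\tau+o(1)\big)\,U(y_n).$$

Choose $u\in\{u_+,u_-\}$ and $\zeta_n$ on the boundary of $\mathcal T_{y_n}$ with $|u(\zeta_n)|\ge U(y_n)-2$. After a reflection, we may assume $\mathrm{Im}\,\zeta_n=y_n$. The functions $u(\zeta_n+\ell_n\zeta)/U(y_n)$ converge to a harmonic function $v$ with $|v|\le e^{\mathrm{Im}\,\zeta}$ and $|v(0)|=1$.

The entire function $e^{i\zeta}\partial_\zeta v$ is bounded. Therefore $v=\mathrm{Re}(ce^{-i\zeta})$ with $|c|=1$, and $v$ reaches $e^{\kappa\nu}>1$ on the line $\mathrm{Im}\,\zeta=\kappa\nu$. But $\ell_n\kappa\nu\le\kappa$, so Eq. (B2) gives $v\le1$ on that line. This is a contradiction.

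Thus $G_\pm=c_\pm e^{i\nu_\pm\zeta}$ with real $\nu_\pm$. If $\nu_+\ne0$, matching the frequency $\nu_+$ in the equation for $G_+$ requires $\nu_-=-\nu_+$ and $\hat\rho(\nu_+)\ne0$. The term of frequency $-\nu_+$ then has no partner. Hence $\nu_+=0$, and likewise $\nu_-=0$. ∎

For a constant solution, the sum of the two equations (B1) gives $G_+G_-=4$ or $G_-=-G_+$. These cases lead to $iz_0=1/(4g_+)-g_+$ and $iz_0=1/g_++2g_+$, respectively. In either case,

$$|g_+|=1\ \Rightarrow\ |z_0|\le3,\qquad\qquad|g_+|=6\ \Rightarrow\ |z_0|>5 .\tag{B3}$$

### 2. Uniform bounds up to the leading poles

Let $\bar\mu=\min(\mu,1)$. We first note that a bound $|g|\le N$ on $\mathcal T_y$ implies

$$|g|\le N'(N,L,\epsilon)\quad\text{for}\quad|\mathrm{Im}\,z|\le\min(y+Lw,\;\bar\mu-\epsilon w),\tag{B4}$$

with $N'$ independent of $w$. Indeed, Lemma 1 bounds $G-iz$ on $\mathcal T_{y+\kappa w}$. So $|G|\ge1$ outside a fixed disc. On a slightly larger disc, $\ln(C/|G|)$ is positive and harmonic for $|\mathrm{Im}\,z|<\min(y+\kappa w,\mu)$. Harnack's inequality along vertical segments advances the bound by $\kappa w/2$, as long as we stay a distance $\epsilon w$ below $\bar\mu$. A number of steps depending only on $L$ gives Eq. (B4).

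Now consider the two conditions

$$|g|<6\ \text{ for }|\mathrm{Re}\,z|\le4,\qquad\qquad|g|<1\ \text{ for }|\mathrm{Re}\,z|\ge4 .$$

They hold on the real axis for small $w$. Let $y_w$ be the first height $|\mathrm{Im}\,z|<\bar\mu$ at which one of them becomes an equality, and put $y_w=\bar\mu$ if there is none. We claim that $\bar\mu-y_w=O(w)$.

Otherwise $(\bar\mu-y_w)/w\to\infty$ along a sequence. Let $z_j$ be points of equality. They are bounded by Lemma 1, so $z_j\to z_0$ with $|\mathrm{Im}\,z_0|\le1$. By Eq. (B4), the functions $G_j(\pm(z_j+w_j\zeta))$ converge to entire functions $G_\pm$, which are bounded on strips together with their reciprocals. There are two cases.

- If $z_j/w_j$ is bounded, Lemma 2 gives $G_+=2$ on a horizontal line, and hence everywhere. This contradicts $|g_j(z_j)|\ge1$.
- If $|z_j|/w_j\to\infty$, Lemma 3 makes $G_\pm$ constant. Either $|g_+|=1$ and $|z_0|\ge4$, or $|g_+|=6$ and $|z_0|\le\sqrt{17}$. Both contradict Eq. (B3).

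This proves the claim. Eq. (B4) and Lemma 1 now give, uniformly in $w$ and for each $\epsilon>0$,

$$|g|\le C_\epsilon\ \text{ on }\mathcal T_{\bar\mu-\epsilon w},\qquad\qquad|G-iz|\le C\ \text{ on }\mathcal T_{\bar\mu+\kappa w/2}.\tag{B5}$$

If $\bar\mu$ stayed away from zero along a sequence, $G$ would converge to a holomorphic function in a fixed strip. By Lemma 2 the limit equals $2\sqrt{1-z^2}+2iz$ on $(-1,1)$, which has a branch point at $z=1$. Hence $\mu\to0$. In particular, leading poles exist for small $w$, and by Eq. (B5) they stay bounded.

### 3. Position of the leading poles

Suppose that the real parts $x_j$ of a sequence of leading poles converge to $x\ne\pm1$. Let $G^0_\pm=\Psi_{p,5}\pm i\Psi_{p,4}$ at $p=(\mathbf 0,x)$. These constants solve Eq. (B1) with $z_0=x$.

We first show that this solution is isolated. If $\delta_\pm=G_\pm-G_\pm^0$ is small on a horizontal line on which Eq. (B1) holds, then

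$$\delta+\bar\rho*H\delta=O(\|\delta\|_\infty^2),\qquad H=\begin{pmatrix}1&3\\3&1\end{pmatrix}\begin{pmatrix}(G_+^0)^{-2}&0\\0&(G_-^0)^{-2}\end{pmatrix}.$$

Since $\|H\|=4/|\Psi_p|^2\le1$, the matrix $1+\hat\rho(t)H$ is invertible for $t\ne0$. At $t=0$ it is invertible for $|x|>1$, because then $\|H\|<1$. For $|x|<1$, write $G_\pm^0=2e^{\pm i\vartheta}$ with $\sin\vartheta=x$. Then

$$\det(1+H)=1+\tfrac12\cos2\vartheta-\tfrac12=1-x^2\ne0 .$$

By Wiener's lemma, the identity plus an $L^1$ convolution is invertible on $L^\infty$ if its symbol is everywhere invertible. Hence $\|\delta\|_\infty\le C\|\delta\|_\infty^2$. There is thus an $\epsilon_0\in(0,1)$ such that $\|\delta\|_\infty\le\epsilon_0$ forces $\delta=0$.

Define $e_j(z)=\max_\pm|G_j(\pm z)-G_\pm^0|$, which is symmetric under $z\to\bar z$. Consider the rhombi

$$|\mathrm{Im}\,z|+\sqrt{\mu_j}\,|\mathrm{Re}\,z-x_j|\le t,\qquad0\le t\le\mu_j .$$

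They shrink to $x$ as $j\to\infty$. At their centre, $e_j\to0$ by Lemma 2. The largest rhombus contains the pole, where $e_j\ge2$. There is therefore a first rhombus on which $e_j$ reaches $\epsilon_0$, at a point $z_j'$ with $\mathrm{Im}\,z_j'\ge0$.

We magnify around $z_j'$. By Eq. (B5) the limit is holomorphic near $\zeta=0$, and $\max_\pm|\delta_\pm(0)|=\epsilon_0$. Again there are two cases.

- If $\mathrm{Im}\,z_j'/w_j$ is bounded, the strip of convergence contains the image of the real axis. There $\delta=0$ by Lemma 2, so $\delta\equiv0$.
- If $\mathrm{Im}\,z_j'/w_j\to\infty$, the magnified rhombus covers the half-plane $\mathrm{Im}\,\zeta<0$ in the limit, because its slope $\sqrt{\mu_j}$ tends to zero. On each line in this half-plane, Eq. (B1) holds by Eq. (B5), and $\|\delta\|_\infty\le\epsilon_0$. So $\delta\equiv0$ again.

Both cases contradict $\max_\pm|\delta_\pm(0)|=\epsilon_0$. Hence the real parts of the leading poles accumulate only at $\pm1$. Together with $\mu\to0$, this completes the proof of Theorem 3.

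## References

[1] E. Witten, Nucl. Phys. B **268**, 253 (1986).

[2] N. V. Krasnikov, Theor. Math. Phys. **73**, 1184 (1987).

[3] A. Ghoshal, A. Mazumdar, N. Okada and D. Villalba, Phys. Rev. D **104**, 015003 (2021).

[4] A. Chatterjee, M. Frasca, A. Ghoshal and S. Groote, "Renormalisable Non-local Quark–Gluon Interaction: Mass Gap, Chiral Symmetry Breaking & Scale Invariance," arXiv:2302.10944.

[5] M. Frasca, A. Ghoshal and S. Groote, "Confinement in QCD and generic Yang-Mills theories with matter representations," arXiv:2202.14023.

[6] R. D. Bowler and M. C. Birse, Nucl. Phys. A **582**, 655 (1995).

[7] D. Gómez Dumm and N. N. Scoccola, Phys. Rev. D **65**, 074021 (2002).

[8] H. J. Munczek and A. M. Nemirovsky, Phys. Rev. D **28**, 181 (1983).

[9] D. Atkinson and D. W. E. Blatt, Nucl. Phys. B **151**, 342 (1979).

[10] P. Maris, Phys. Rev. D **52**, 6087 (1995).

[11] R. Alkofer, C. S. Fischer and F. Zierler, "Chiral symmetry restoration effects onto the meson spectrum from a Dyson-Schwinger and Bethe-Salpeter approach," arXiv:2602.17456.

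[12] T. Maskawa and H. Nakajima, Prog. Theor. Phys. **52**, 1326 (1974).

[13] S. Watanabe, "An operator-theoretical treatment of the Maskawa-Nakajima equation in the massless abelian gluon model," arXiv:1208.5822.

[14] A. Roberts, "Existence of Decreasing Nambu Solutions to the Rainbow Ladder Gap Equation of QCD by Cone Compression," arXiv:2601.11752.

[15] J. W. Helton, R. Rashidi Far and R. Speicher, Int. Math. Res. Not. **2007**, rnm086 (2007).

[16] G. 't Hooft, Nucl. Phys. B **72**, 461 (1974); **75**, 461 (1974).

[17] O. Ajanki, L. Erdős and T. Krüger, Mem. Amer. Math. Soc. **261**, no. 1261 (2019).

[18] C. Hainzl, E. Hamza, R. Seiringer and J. P. Solovej, Commun. Math. Phys. **281**, 349 (2008).

[19] R. Alkofer, W. Detmold, C. S. Fischer and P. Maris, Phys. Rev. D **70**, 014014 (2004).

[20] R. Alkofer, M. N. Ferreira, A. S. Miramontes, J. M. Morgado and J. Papavassiliou, "Real poles with opposite-sign residues in the non-perturbative quark propagator," arXiv:2606.28212.

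[21] L. Zalcman, Bull. Amer. Math. Soc. **35**, 215 (1998).

[22] W. K. Hayman, Canad. Math. Bull. **17**, 317 (1974).
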